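# Lefschetz fibrations on knot surgered K3 surfaces: a short proof of the Park–Yun theorem and the role of the reference fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park and Yun distinguish $2^n$ Lefschetz fibrations of genus $4n+1$ on certain knot surgered K3 surfaces, keeping a reference fibre fixed. We give a half-page proof of their result, valid for every nontrivial fibred knot and with a better bound. We then show that the fixed fibre is essential: without it, their fibrations are all isomorphic. Finally, we construct on each of these manifolds arbitrarily many fibrations of one larger genus that are nonisomorphic with no fibre fixed.

## 1. Introduction

Let $E(2)_K$ be the result of Fintushel–Stern knot surgery [FS1] on a fibre $T$ of the elliptic K3 surface. Let $K_m$ be the fibred knot of genus two obtained from the square knot by $m$ Stallings twists. The main theorem of Park and Yun [PY] reads:

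> For $n>0$ and $(m_1,\dots,m_n)\in\mathbb Z^n$, the manifold $E(2)_{K_{m_1}\#\cdots\#K_{m_n}}$ admits at least $2^n$ nonisomorphic Lefschetz fibrations of genus $4n+1$ over $S^2$.

Two notions of isomorphism must be kept apart.

* An *isomorphism* is a pair of orientation-preserving diffeomorphisms, of total spaces and of bases, commuting with the projections. It preserves the monodromy group up to conjugacy.
* A *marked* fibration comes with an identification of a fixed surface $F$ with a regular fibre. A *marked isomorphism* respects this identification, so it preserves the monodromy group as a subgroup of $\operatorname{Mod}(F)$.

Definition 2.6 of [PY] is the first notion. Their proof uses the second: they fix the generic fibre, exclude global conjugation (Lemma 2.8, Remarks 2.9 and 2.13), and show that the monodromy groups are unequal. Numbering refers to the arXiv version.

### Results

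Throughout, $K$ is any fibred knot of genus $g\ge1$.

**Theorem A.** *$E(2)_K$ admits at least $2^{g-1}(2^g-1)$ marked Lefschetz fibrations of genus $2g+1$ over $S^2$ with pairwise different monodromy groups. They are therefore pairwise nonisomorphic as marked fibrations.*

The knot $K_{m_1}\#\cdots\#K_{m_n}$ is fibred of genus $g=2n$. So for all $n$ and all $m_i$ we get at least $2^{2n-1}(4^n-1)>2^n$ fibrations of genus $4n+1$. This is the Park–Yun theorem in the sense in which they prove it.

**Theorem B.** *If the markings are forgotten, the fibrations of Theorem A are all isomorphic. The same holds for the $2^n$ fibrations of [PY].*

**Theorem C.** *For every odd prime $\ell$, the manifold $E(2)_K$ admits at least $(\ell-1)/2$ Lefschetz fibrations of genus $2g\ell^2+1$ over $S^2$ that are pairwise nonisomorphic as unmarked fibrations.*

**What is not proved.** I do not prove the quoted statement for unmarked isomorphism in genus exactly $4n+1$. By Theorem B, no argument can derive that version from the examples of [PY], and I know of no proof of it. Theorem C gives $2^n$ unmarked classes on the same manifolds, but in larger genus.

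### Previous work and credit

The only earlier proof of the Park–Yun theorem that I know is the original one. It computes the images of the vanishing cycles under explicit monodromies, solves systems of parity conditions by induction on $n$, builds $4^n$ homology bases, and applies Humphries' graph method [Hu].

Section 2 replaces all of this with one observation: a knot monodromy preserves exactly one quadratic form mod 2, and the monodromy group remembers that form. Sections 3–5 are needed only for Theorems B and C.

Humphries' graph invariant is itself a quadratic form. The use of such forms for spin structures and Lefschetz fibrations is due to Johnson [J] and Stipsicz [St]; see also [BH]. The lifting argument for Theorem B follows an idea of Hilden [Hi]. Smith used divisibility in cohomology to distinguish two fibrations (see the introduction of [PY]), and Theorem C uses a variant of that idea.

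For unmarked isomorphism, Baykur [B] found arbitrarily many pencils of equal genus on suitable blow-ups. Lee and Serván [LS] found infinitely many pencils on ruled surfaces, and infinitely many fibrations on their blow-ups. The manifolds in Theorem C are minimal and simply connected.

## 2. Proof of Theorem A

### The Fintushel–Stern fibrations

Let $\Sigma$ be a surface of genus $g$ with one boundary component. Write the closed surface of genus $2g+1$ as
$$F=\Sigma\cup M\cup\iota\Sigma,$$
where $M$ is a torus with two holes and $\iota$ is an involution with four fixed points, all in $M$. The Korkmaz–Gurtas word [Ko, G] is a factorization of $\iota$ into right-handed Dehn twists,
$$\eta=t_{B_0}t_{B_1}\cdots t_{B_{2g+1}}\,t_b^2\,t_{b'}^2 .$$
We need only two features of its curves. Both are visible in the standard picture [PY, Figure 1], and Section 3 derives them without a picture.

* **(P1)** All the curves are $\iota$-invariant. The curves $b,b'$ lie in $M$, and every $B_j$ meets each of them once.
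* **(P2)** There is a chain of curves $c_1,\dots,c_{2g}$ in $\Sigma$ such that $c_i$ meets $B_{i-1}$ and $B_i$ once and misses the other $B_j$.

We use the same existence theorem as [PY].

**Theorem** (Fintushel–Stern [FS2]; in this explicit form, Yun [Y]). *Let $\phi\in\operatorname{Mod}(\Sigma)$ be a monodromy of $K$, and let $\Phi$ be its extension to $F$ by the identity. Then $E(2)_K$ has a marked Lefschetz fibration over $S^2$ with monodromy factorization*
$$W(\phi)=\Phi(\eta^2)\cdot\eta^2 .$$

Here $\Phi(\cdot)$ means that $\Phi$ is applied to every curve of the word. Let $G(\phi)\le\operatorname{Mod}(F)$ be the group generated by the twists in $W(\phi)$. Note that every conjugate of $\phi$ is again a monodromy of $K$.

### The proof

In this section homology has coefficients in $\mathbb F_2$. A *quadratic form* is a function with $q(x+y)=q(x)+q(y)+x\cdot y$. Since $t_c(x)=x+(x\cdot c)c$, we have
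$$q(t_cx)=q(x)+(q(c)+1)(x\cdot c).\tag{1}$$
So if $[c]\neq0$, then $t_c$ preserves $q$ exactly when $q(c)=1$.

**Step 1. The monodromy $\phi$ preserves a unique quadratic form $q_\phi$ on $V=H_1(\Sigma)$.**

The quadratic forms are an affine space over $V^*$, on which $\phi$ acts with linear part $\phi^*$. The map $\phi^*-1$ is invertible because the Alexander polynomial satisfies $\Delta_K(1)=\pm1$. So there is exactly one fixed point.

**Step 2. If $G(\phi)=G(\phi')$, then $q_\phi=q_{\phi'}$.**

There is an orthogonal splitting $H_1(F)=V\oplus U\oplus\iota V$, where $U\cong\mathbb F_2^2$ is the image of $H_1(M)$. By (P1), the classes of $b,b'$ are nonzero elements of $U$, and
$$[B_j]=x_j+y_j+\iota x_j,\qquad x_j\in V,\quad 0\ne y_j\in U.$$
By (P2), the matrix $(x_j\cdot c_i)_{1\le i,j\le2g}$ is unitriangular, so the $x_j$ span $V$.

Put $q=q_\phi$. Let $q_0$ be the quadratic form on $U$ equal to $1$ on all three nonzero vectors, and define
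$$Q(x+y+\iota x')=q(x)+q_0(y)+q(x').$$
For any knot monodromy $\phi'$, the curves of $W(\phi')$ are $b,b',B_j$ and $\Phi'B_j$. We have
$$Q(b)=Q(b')=Q(B_j)=1,\qquad Q(\Phi'B_j)=1+q(\phi'x_j)+q(x_j).$$
By (1), $G(\phi')$ preserves $Q$ exactly when the linear function $q\circ\phi'+q$ vanishes on all the $x_j$. Since these span $V$, this says that $\phi'$ preserves $q$, that is, $q_{\phi'}=q_\phi$. In particular $G(\phi)$ preserves $Q$, and the claim follows.

**Step 3. Counting.**

Like every nondegenerate quadratic form on $\mathbb F_2^{2g}$, the form $q$ has $2^{g-1}(2^g\pm1)$ zeros. Represent each zero $v\ne0$ by a simple closed curve, let $t_v$ be the twist about it, and put $t_0=1$. By (1), the invariant form of the monodromy $t_v^{-1}\phi\,t_v$ is
$$x\longmapsto q(t_vx)=q(x)+x\cdot v .$$
These forms are pairwise different. By Step 2, so are the groups $G(t_v^{-1}\phi\,t_v)$. This proves Theorem A. $\qquad\blacksquare$

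## 3. A local model

Theorems B and C both use the branched-cover description of $\eta$.

Let $u:C\to\mathbb{CP}^1$ be the four-sheeted cover with simple branch values $0,1,\dots,2g+5$ whose monodromies, along the vertical rays from these values to $\infty$, are
$$\underbrace{(12),\dots,(12)}_{2g+2},\ (13),(13),(24),(24).$$
By Riemann–Hurwitz, $C$ has genus $g$. Put $P=u^{-1}(\infty)=\{p_1,\dots,p_4\}$.

A *system of paths* is the image of this ordered family of rays under a compactly supported diffeomorphism of $\mathbb C$ that permutes the branch values. For a path $\gamma$ of such a system, let $\alpha(\gamma)\subset C$ be the arc formed by the two lifts of $\gamma$ that start at the critical point. Its ends lie in $P$. Let $D$ be the unit disc.

**Lemma 1.** *Let $F\to C$ be any double cover branched exactly at $P$, with deck involution $\iota$. Let $N$ be the minimal resolution of $(F\times D)/(\iota,-1)$. Then $N$ has a Lefschetz fibration over $D$ that equals $(x,z)\mapsto z^2$ near the boundary. For every system of paths $(\gamma_j)$, the preimages of the arcs $\alpha(\gamma_j)$ form an ordered system of vanishing cycles in a fixed boundary fibre $F$.*

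*Proof.* Put $t=z^2$. The quotient is a double cover of $C\times D$ branched along $(C\times0)\cup(P\times D)$, a curve with four nodes. Choose a nonincreasing cutoff function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. For small $\varepsilon>0$, replace the branch curve by
$$\Gamma=\{(x,t):\ t=\varepsilon\chi(|t|)\,u(x)\}.$$
Near $P$, in the coordinate $w=1/u$, this equation means $wt=\varepsilon\chi(|t|)$.

Up to a small isotopy, this only smooths the four nodes, and it changes nothing near the boundary. In the double cover, each singularity $v^2=wt$ is replaced by its Milnor fibre. Like the minimal resolution, the Milnor fibre is the disc bundle of Euler number $-2$ over $S^2$. So the new double cover is $N$.

The projection $t:N\to D$ is critical only where $\Gamma$ is tangent to a slice $C\times\{t\}$. For small $\varepsilon$ this happens in $|t|<\frac12$, once for each critical point of $u$. There, in a suitable complex coordinate $\xi$ on $C$, the double cover has equation $v^2=t-\varepsilon j-\xi^2$. These are Lefschetz critical points with distinct values $\varepsilon j$.

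The fibre over $t$ is a double cover of $C$ branched at $u^{-1}(r(t))$, where $r(t)=t/(\varepsilon\chi(|t|))$. The map $r$ takes an open disc diffeomorphically onto $\mathbb C$ and the remaining collar to $\infty$. As $r(t)$ runs from $\infty$ along $\gamma_j$, two branch points collide along $\alpha(\gamma_j)$. The preimage of this arc is therefore the vanishing cycle. $\square$

For $1\le i\le2g$, let $c_i$ be the circle component of $u^{-1}([i-1,i])$. These circles form a chain. Let $\Sigma\subset C\setminus P$ be a thin regular neighbourhood of the chain. It has genus $g$, and its complement is a disc containing $P$. Take the double cover that is trivial over $\Sigma$, so that $F=\Sigma\cup M\cup\iota\Sigma$.

The vertical rays now give vanishing cycles
$$B_0,\dots,B_{2g+1},\ b,b,\ b',b'.$$
The two arcs labelled $(13)$ are isotopic because sheet 3 has no other branch points, and likewise for $(24)$.

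Property (P1) holds because the arcs under $b,b'$ miss the chain and share exactly one endpoint with each arc under a $B_j$. Property (P2) holds because $[i-1,i]$ meets only the rays from $i-1$ and $i$.

This is the configuration of the standard picture of $\eta$, in which $\iota$ is the rotation about the vertical axis. In both descriptions the quotient curves are $2g+2$ arcs from $p_1$ to $p_2$, in the same cyclic order at both ends, followed at $p_1$ by an arc to $p_3$ and at $p_2$ by an arc to $p_4$. This ribbon graph cuts $C$ into two discs, so it determines the configuration. The chain, and hence $\Sigma$ and the double cover, is determined by its crossings with these arcs.

## 4. Proof of Theorem B

For $\psi\in\operatorname{Mod}(\Sigma)$, let $\widehat\psi\in\operatorname{Mod}(F)$ act by $\psi$ on $\Sigma$, by $\iota\psi\iota$ on $\iota\Sigma$, and by the identity on $M$.

**Lemma 2.** *For every $\psi$, the word $\widehat\psi(\eta)$ is obtained from $\eta$ by Hurwitz moves.*

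*Proof.* Call $\psi$ a *lift* if its extension to $C$ is isotopic rel $P$ to a map $h$, equal to the identity near $P$, such that $uh=\kappa u$ for some compactly supported diffeomorphism $\kappa$ of $\mathbb C$.

In that case $h(\alpha(\gamma))=\alpha(\kappa\gamma)$. By Lemma 1, $\eta$ and $\widehat\psi(\eta)$ are then read from the same marked fibration using two systems of paths. Hence they differ by Hurwitz moves.

The lifts form a subgroup, so it suffices to treat generators. By Humphries' theorem ([Hu]; see [FM, §4.4]), $\operatorname{Mod}(\Sigma)$ is generated by the twists $t_{c_i}$ and, if $g\ge2$, one more twist. This last twist is about either of the two boundary curves $\delta,\delta'$ of a neighbourhood $S$ of $c_1\cup c_2\cup c_3$.

In what follows we ignore maps supported in discs of $C\setminus P$, since they are isotopic to the identity. The half twist about $[i-1,i]$ lifts to $t_{c_i}$.

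Now let $g\ge2$, and let $E$ be a thin disc around $[0,3]$. Its preimage consists of $S$ and two discs, and every boundary circle covers $\partial E$ once. So $t_{\partial E}$ lifts to $t_\delta t_{\delta'}$.

Enlarge $E$ to a disc $E'$ by a finger that runs just above the real axis and takes in the branch value $2g+2$. In the preimage, this joins one of the two discs to $S$ by a band, say along $\delta'$. The resulting surface is isotopic to $S$ in $C\setminus P$. Its boundary curve isotopic to $\delta'$ covers $\partial E'$ twice, and the one isotopic to $\delta$ covers it once. So $t_{\partial E'}^2$ lifts to $t_\delta^2t_{\delta'}$.

Therefore $t_\delta=(t_\delta^2t_{\delta'})(t_\delta t_{\delta'})^{-1}$ is a lift. $\square$

Let $\phi'=\psi\phi\psi^{-1}$. Since $\iota\psi\iota$ and $\phi$ have disjoint supports, $\Phi'=\widehat\psi\,\Phi\,\widehat\psi^{-1}$. Hence
$$\widehat\psi\big(W(\phi)\big)=\Phi'\big(\widehat\psi(\eta)^2\big)\cdot\widehat\psi(\eta)^2 ,$$
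which by Lemma 2 differs from $W(\phi')$ by Hurwitz moves.

In fibre genus at least two, factorizations related by Hurwitz moves and global conjugation define isomorphic Lefschetz fibrations [Ka, M]. So conjugate monodromies give isomorphic fibrations.

The monodromies in Theorem A are conjugate by construction. Those that Park and Yun use for a given knot are also conjugate. In their notation, on each summand,
$$\phi_{K_{p,q}}=t_{d_1}^{\,q}\,\phi_{K_{p+q,0}}\,t_{d_1}^{-q},$$
as they note in the proof of their Proposition 3.4. $\qquad\blacksquare$

## 5. Proof of Theorem C

**The manifold.** Let $\mathbb T=\mathbb R^2/\mathbb Z^2$, and let $A=\mathbb T\times\mathbb T$ with coordinates $(w,z)$. The resolution of $A/\pm1$ is $E(2)$, and $z$ induces its elliptic fibration.

Choose a small disc $\Omega\subset\mathbb T$ disjoint from $-\Omega$. Perform knot surgery, with the usual product gluing, by replacing $\mathbb T\times\Omega$ with $Z=S^1\times(S^3\setminus\nu K)$. Replace $\mathbb T\times(-\Omega)$ with a second copy of $Z$, glued so that $-1$ extends to an involution $\tau$ exchanging the two copies. Call the result $Y$. Then $X=E(2)_K$ is the resolution of $Y/\tau$.

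We use two maps $Y\to\mathbb T$, both of which change sign under $\tau$.

* Since $K$ is fibred, $w$ extends over each copy of $Z$ as a bundle with fibre $\Sigma$. This gives $w=(w_1,w_2):Y\to\mathbb T$.
* Choose a smooth odd map $\rho:\mathbb T\to\mathbb T$ that is constant near each of $\pm\Omega$, maps two slightly larger disjoint discs into themselves, and is the identity outside them. Then $\rho(z)$ extends to a map $\zeta=(\zeta_1,\zeta_2):Y\to\mathbb T$ that is constant on each copy of $Z$.

**The fibrations.** For $1\le k\le(\ell-1)/2$, define
$$f_k=(\ell w_1+\zeta_1,\ \ell w_2+k\zeta_2):Y\to\mathbb T .$$
Near the copies of $Z$ this map is $\ell w$ plus a constant. Elsewhere it restricts to a covering on each torus $z=\text{const}$. So $f_k$ is a submersion, and hence a fibre bundle.

On $A$, the same formula is homotopic through submersions to the linear map $(\ell w_1+z_1,\ \ell w_2+kz_2)$. The fibre of this linear map is a single torus, because its matrix has the coprime minors $\ell^2$ and $k$. Passing from $A$ to $Y$ replaces $2\ell^2$ discs in the fibre by copies of $\Sigma$. So the fibre of $f_k$ is connected, of genus $2g\ell^2+1$.

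The fixed points of $\tau$ are the sixteen 2-torsion points of $A$. Since $\ell$ is odd, exactly four lie over each 2-torsion point of $\mathbb T$. Use a $\tau$-invariant connection to trivialize $f_k$ over a small disc about such a point. There $\tau$ takes the form $(\iota,-1)$, where $\iota$ is an involution of the fibre with four fixed points.

Thus the induced map $X\to\mathbb T/\pm1=S^2$ is a fibre bundle outside four discs. Over each disc the total space is a manifold $N$ as in Lemma 1, with quotient genus $g\ell^2$ in place of $g$. Applying the lemma four times gives a Lefschetz fibration $\pi_k:X\to S^2$ of genus $2g\ell^2+1$.

**The fibre class.** Regard the circle-valued maps $w_i,\zeta_i$ as classes in $H^1(Y;\mathbb Z)$. The fibre of $f_k$ is Poincaré dual to
$$(\ell w_1+\zeta_1)\smile(\ell w_2+k\zeta_2)\ \equiv\ k\,\zeta_1\smile\zeta_2\pmod\ell .$$
The class $\zeta_1\smile\zeta_2$ is dual to a torus $\mathbb T\times\{z\}$, with $z$ a generic point outside the larger discs.

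Push these classes forward by
$$H_2(Y)\cong H_2(Y\setminus\operatorname{Fix}\tau)\longrightarrow H_2(X).$$
A generic fibre of $f_k$ maps diffeomorphically to a fibre $F_k$ of $\pi_k$, and the torus maps diffeomorphically to a copy of $T$. Therefore
$$[F_k]\equiv k[T]\pmod{\ell H_2(X;\mathbb Z)}.\tag{2}$$
Moreover $[T]\not\equiv0\pmod\ell$, since $T$ has intersection number $2$ with the image of a generic fibre of $w$.

**Distinguishing the fibrations.** By [FS1], the Seiberg–Witten invariant of $X$ is $\Delta_K(\exp 2[T])$, where $\Delta_K$ is the symmetrized Alexander polynomial. As $K$ is fibred, its top degree is $g\ge1$. So the basic classes are multiples of $[T]$, and the extreme ones are $\pm2g[T]$. Every orientation-preserving diffeomorphism of $X$ permutes the basic classes, and therefore sends $[T]$ to $\pm[T]$.

An isomorphism from $\pi_k$ to $\pi_{k'}$ sends $[F_k]$ to $[F_{k'}]$. By (2), this forces $k'\equiv\pm k\pmod\ell$. Since $1\le k,k'\le(\ell-1)/2$, we conclude that $k=k'$. $\qquad\blacksquare$

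## References

[B] R. İ. Baykur, *Inequivalent Lefschetz fibrations and surgery equivalence of symplectic 4-manifolds*, J. Symplectic Geom. 14 (2016); arXiv:1408.4869.

[BH] R. İ. Baykur and N. Hamada, *Lefschetz fibrations with arbitrary signature*, arXiv:2010.11916.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FS1] R. Fintushel and R. Stern, *Knots, links, and 4-manifolds*, Invent. Math. 134 (1998).

[FS2] R. Fintushel and R. Stern, *Families of simply connected 4-manifolds with the same Seiberg–Witten invariants*, Topology 43 (2004), 1449–1467.

[G] Y. Gurtas, *Positive Dehn twist expressions for some new involutions in mapping class group*, arXiv:math/0404310.

[Hi] H. Hilden, *Three-fold branched coverings of $S^3$*, Amer. J. Math. 98 (1976).

[Hu] S. Humphries, *Generators for the mapping class group*, in Lecture Notes in Math. 722, Springer, 1979.

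[J] D. Johnson, *Spin structures and quadratic forms on surfaces*, J. London Math. Soc. 22 (1980).

[Ka] A. Kas, *On the handlebody decomposition associated to a Lefschetz fibration*, Pacific J. Math. 89 (1980).

[Ko] M. Korkmaz, *Noncomplex smooth 4-manifolds with Lefschetz fibrations*, Int. Math. Res. Not. (2001).

[LS] S. E. B. Lee and C. A. Serván, *Infinitely many Lefschetz pencils on ruled surfaces*, arXiv:2602.10051.

[M] Y. Matsumoto, *Lefschetz fibrations of genus two: a topological approach*, in Topology and Teichmüller Spaces, World Scientific, 1996.

[PY] J. Park and K.-H. Yun, *Lefschetz fibrations on knot surgery 4-manifolds via Stallings twist*, Michigan Math. J. 66 (2017); arXiv:1503.06272.

[St] A. Stipsicz, *Spin structures on Lefschetz fibrations*, Bull. London Math. Soc. 33 (2001).

[Y] K.-H. Yun, *Twisted fiber sums of Fintushel–Stern's knot surgery 4-manifolds*, Trans. Amer. Math. Soc. 360 (2008), 5853–5868.
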